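\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\def\SU{\mathrm{SU}}
\def\Scl{\Sigma\mathrm{cl}}
\def\Lcl{\Lambda\mathrm{cl}}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\bdd{\mathrm{bdd}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\TT{\mathfrak T}
\newcommand{\cl}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
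\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Ampleness in extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stable; simple; one-based; CM-trivial; $n$-ample; analysable; closure; locally modular; equation}
\subjclass[2020]{03C45}
\begin{abstract}
Palac\'\i n and Wagner proved that a type analysable in a non $m$-ample family $\Sigma$ is not $m$-ample. We show that a type which is merely non $k$-ample modulo $\Sigma$ is not $N$-ample, for an explicit $N$ of order $km$; analysability is the case $k=0$. For $\Sigma$-based types we obtain $N=2m+1$, which is optimal, and in general our bound is optimal up to a factor of four. This bounds the ampleness of supersimple theories of rank below $\omega^r$ with locally modular regular types. Our examples also refute a conjecture of Palac\'\i n and Wagner.
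\end{abstract}
\maketitle

\section{Introduction}
A simple theory is {\em $n$-ample} if forking in it can imitate a flag consisting of a point, a line, and so on up to a subspace of dimension $n$. This hierarchy is due to Pillay \cite{pi00} and Evans \cite{ev03}. Its first two steps separate off the one-based and the CM-trivial theories, and the free pseudospaces show that it is strict \cite{bmpz14,tent}. One would like to compute the position of a type in the hierarchy from the pieces out of which the type is built. In finite rank, Pillay showed that it is enough to look at types of rank one. One-basedness is preserved under analysability by a theorem of Wagner \cite{wa04}, which follows work of Hrushovski \cite{udi} and Chatzidakis \cite{zoe}. The main theorem of Palac\'\i n and Wagner \cite{pw} covers all of these results: in any simple theory, a type analysable in a non $m$-ample family $\Sigma$ is itself not $m$-ample. They also introduce ampleness {\em modulo} a family $\Sigma$, by putting $\Sigma$-closure in place of bounded closure. Later work has dealt with the weak canonical base property \cite{ultra} and with preservation of ampleness in pairs \cite{cmp}.

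To be $\Sigma$-analysable is to vanish modulo $\Sigma$. In infinite rank this is rarely the situation at hand. A locally modular type of rank $\omega$ is not analysable in types of finite rank; it is only one-based modulo them. We shall prove a preservation theorem in which the quotient may lie anywhere in the hierarchy. If $\Sigma$ is not $m$-ample and $\Phi$ is not $k$-ample modulo $\Sigma$, then $\Phi$ is not $N(k,m)$-ample, where
$$N(k,m)=\begin{cases}(k+1)(m+1)-1&\text{if }k\le2,\\ k(2m+1)-m&\text{if }k\ge2.\end{cases}$$
The same holds modulo a further family (Theorem \ref{main}). The case $k=0$ is the theorem of Palac\'\i n and Wagner, which we use in the proof; we know of no earlier bound for $k\ge1$. It follows that below rank $\omega^r$, ampleness in every degree is always visible in types of a single rank $\omega^j$, taken modulo smaller ranks. If these types are locally modular, no type of rank below $\omega^r$ is $(2^r-1)$-ample.

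One might expect the degrees to add, but they multiply. To show this we give a construction which turns a suitable $n$-ample stable theory into a $(2n+2)$-ample one that is one-based modulo the old sorts. Hence $N(1,m)=2m+1$ is optimal for every $m$, and no bound below $(k+1)(m+1)-1$ is possible when $k+1$ is a power of two. For $k\ge2$ we determine the best bound only up to a constant factor. The construction also shows that a $\Sigma$-based type need not be strongly $\Sigma$-based, which refutes the conjecture in \cite[Section 4]{pw}.

We work with hyperimaginaries in a monster model of a simple theory, and refer to \cite{wa00} for the background. All families of partial types are $\emptyset$-invariant, and sets and tuples are small unless they are closures. We write $a_{<i}$ for $a_0\ldots a_{i-1}$, and similarly $a_{\le i}$ and $a_{>i}$. Results of \cite{pw} are numbered as in the arXiv version of September 2012.

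\section{Closure and flags}

Let $\Lambda$ be a family of partial types. The {\em $\Lambda$-closure} $\Lcl(A)$ consists of the hyperimaginaries whose type over $A$ is $\Lambda$-analysable. This is a closure operator containing $\bdd$, and it equals $\bdd$ when $\Lambda$ is empty. We abbreviate $\Lcl(A)$ by $\cl A$. Closures need not be small, but the first item below reduces independence and canonical bases over them to small subsets.

\begin{fact}[{\cite[Facts 3.18, 3.19 and Lemma 3.21]{pw}}]\label{closure}\
\begin{enumerate}
\item $a$ is independent of $\cl A$ over $\bdd(Aa)\cap\cl A$. In particular $\cb(a/\cl A)\subseteq\bdd(Aa)\cap\cl A$.
\item If $X\ind_BY$, then $\cl{BX}\ind_{\cl B}\cl{BY}$.
\item $\cl A\cap\cl B=\cl C$, where $C=\bdd(AB)\cap\cl A\cap\cl B$.
\end{enumerate}
\end{fact}

Write $X\ind^\Lambda_BY$ for $X\ind_{\cl B}Y$. By (1) and (2) this is equivalent to $\cl{BX}\ind_{\cl B}\cl{BY}$. So $\ind^\Lambda$ is symmetric, monotone and transitive, and $X\ind^\Lambda_BY$ implies $\cl{BX}\cap\cl{BY}=\cl B$. Moreover, $\ind^\Lambda$ implies $\ind^\Sigma$ whenever $\Lambda\subseteq\Sigma$.

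\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $B,B'\subseteq\cl Y$, $X\ind^\Lambda_BY$ and $X\ind^\Lambda_{B'}Y$, then $X$ and $Y$ are independent over $\cl B\cap\cl{B'}$.
\item If $B\subseteq\cl D$, $XY\ind^\Lambda_BD$ and $\cl{BX}\cap\cl{BY}=\cl B$, then $\cl{DX}\cap\cl{DY}=\cl D$.
\item If $\Sigma$ is any family and $X\subseteq\Scl(B)$, then $\cb(X/\cl{BY})\subseteq\Scl(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both closures contain $\cb(X/\cl Y)$.

(2) This is \cite[Lemma 3.20]{pw}. For $e\in\cl{DX}\cap\cl{DY}$ we have $De\ind^\Lambda_{BX}Y$ and $De\ind^\Lambda_{BY}X$. Then $De\ind^\Lambda_BXY$ by (1), so $e\in\cl D$.

(3) The canonical base is definable over a Morley sequence whose terms are $B$-conjugates of $X$, and these lie in $\Scl(B)$.
\end{proof}

\begin{definition}
A sequence $(a_0,\ldots,a_n)$ is a {\em $\Lambda$-flag of length $n$} over $A$ if
\begin{enumerate}
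\item[(F1)] $a_{i+1}\ind^\Lambda_{Aa_i}a_{<i}$ for $1\le i<n$, and
\item[(F2)] $\cl{Aa_{<i}a_i}\cap\cl{Aa_{<i}a_{i+1}}=\cl{Aa_{<i}}$ for $0\le i<n$.
\end{enumerate}
It is {\em proper} if $a_n\nind^\Lambda_Aa_0$. A family $\Phi$ is {\em $n$-$\Lambda$-ample} if over some $A$ there is a proper $\Lambda$-flag of length $n$ whose last term is a tuple of realizations of partial types in $\Phi$ over $A$. When $\Lambda$ is empty we omit it.
\end{definition}

This is \cite[Definition 4.1]{pw}, except that we allow $n=0$. Thus $\Phi$ is not $0$-$\Lambda$-ample if and only if it is $\Lambda$-analysable. It is not $1$-$\Lambda$-ample if and only if it is {\em $\Lambda$-based}, meaning that $\cb(a/\cl B)\subseteq\cl{Aa}$ for all tuples $a$ from $\Phi$ over $A$ and all $B\supseteq A$. It is not $2$-$\Lambda$-ample if and only if it is $\Lambda$-CM-trivial \cite[Lemma 4.7]{pw}.

\begin{fact}[{\cite[Theorem 4.20, Corollary 4.16 and Lemma 4.3]{pw}}]\label{PW}\
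\begin{enumerate}
\item A family analysable in a non $n$-$\Lambda$-ample family is not $n$-$\Lambda$-ample.
\item A union of non $n$-$\Lambda$-ample families is not $n$-$\Lambda$-ample.
\item If $\Lambda\subseteq\Sigma$, an $n$-$\Sigma$-ample family is $n$-$\Lambda$-ample.
\end{enumerate}
\end{fact}

By transitivity, (F1) is equivalent to $a_{<i}\ind^\Lambda_{Aa_i}a_{>i}$ for all $i$, a condition which is invariant under reversing the order. Put $a_{-1}=\emptyset$. Given (F1), Lemma \ref{basic}(2) shows that for each $i$ condition (F2) is equivalent to
\begin{enumerate}
\item[(F2$'$)] $\cl{Aa_{i-1}a_i}\cap\cl{Aa_{i-1}a_{i+1}}=\cl{Aa_{i-1}}$.
\end{enumerate}

\begin{lemma}\label{sub}
Let $(a_0,\ldots,a_n)$ be a $\Lambda$-flag over $A$. Then $(a_{i+1},\ldots,a_n)$ is a $\Lambda$-flag over $Aa_i$, and every subsequence of $(a_0,\ldots,a_n)$ is a $\Lambda$-flag over $A$.
\end{lemma}
\begin{proof}
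We suppress $A$. Condition (F1) is clearly inherited, and the first assertion follows from (F2$'$) and Lemma \ref{basic}(2). For the second we must show $\cl{a_ha_i}\cap\cl{a_ha_j}=\cl{a_h}$ for $-1\le h<i<j$. Take $e$ in the intersection. Since $a_i\ind^\Lambda_{a_ha_{i+1}}a_j$, we have $e\in\cl{a_ha_{i+1}}$. By (F2$'$) and Lemma \ref{basic}(2),
$$e\in\cl{a_ha_{i-1}a_i}\cap\cl{a_ha_{i-1}a_{i+1}}=\cl{a_ha_{i-1}}.$$
We finish by induction on $i$.
\end{proof}

Flags can also be turned around. That ampleness is symmetric follows from a criterion of Casanovas, Martin-Pizarro and Palac\'\i n \cite[Proposition 2.2]{cmp}, and the enlargement used below is the one in their proof.

\begin{lemma}\label{reverse}
If $(a_0,\ldots,a_n)$ is a $\Lambda$-flag over $A$, there is a $\Lambda$-flag $(b_n,\ldots,b_0)$ over $A$ with $b_0=a_0$ and $a_i\in\cl{Ab_i}$ for all $i$.
\end{lemma}
\begin{proof}
Again we suppress $A$. Put $b_0=a_0$ and $b_1=a_1$, and use Fact \ref{closure}(3) to choose $b_{i+1}$ with
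$$\cl{b_{i+1}}=\cl{a_{i+1}b_i}\cap\cl{a_{i+1}b_{i-1}}.$$
Inductively $a_i\in\cl{b_i}\subseteq\cl{a_{\le i}}$. So $a_{i+1}\ind^\Lambda_{b_i}b_{<i}$, whence $b_{i+1}\ind^\Lambda_{b_i}b_{<i}$, and (F1) holds. By construction $\cl{b_{i+1}b_i}\cap\cl{b_{i+1}b_{i-1}}=\cl{b_{i+1}}$.

It remains to see that $\cl{b_n}\cap\cl{b_{n-1}}=\cl\emptyset$. For $i\ge1$, an element of $\cl{b_{i+1}}\cap\cl{b_i}$ lies in
$$\cl{a_{<i}a_{i+1}}\cap\cl{a_{\le i}}=\cl{a_{<i}}=\cl{b_{<i}},$$
and therefore in $\cl{b_i}\cap\cl{b_{i-1}}$ by (F1). As $\cl{b_1}\cap\cl{b_0}=\cl\emptyset$, we are done.
\end{proof}

\section{Ampleness in extensions}

In this section $\Lambda\subseteq\Sigma$ are families such that $\Sigma$ is not $m$-$\Lambda$-ample. The inclusion costs nothing, as we may add $\Lambda$ to $\Sigma$ by Fact \ref{PW}(2). Until Theorem \ref{main} we assume $m\ge1$ and fix a $\Lambda$-flag $(a_0,\ldots,a_n)$ over $A$. The brackets $\cl{\cdot}$ still denote $\Lambda$-closure. We shall see that terms which are far apart in the flag have nothing in common, even modulo $\Sigma$.

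\begin{lemma}\label{ends}
Suppose $n\ge m$ and $\{i,j\}=\{0,n\}$. If $X\subseteq\cl{Aa_i}\cap\Scl(A)$, then $X\ind^\Lambda_Aa_j$.
\end{lemma}
\begin{proof}
Let $i=n$. Replace $a_n$ by $X$ and pass to a subsequence of length $m$ with the same two ends. This is a $\Lambda$-flag whose last term is $\Sigma$-analysable over $A$, so it is not proper by Fact \ref{PW}(1). For $i=0$, apply this case to the flag given by Lemma \ref{reverse}.
\end{proof}

\begin{lemma}\label{persist}
If $n\ge m$ and the flag is proper, then $a_n\nind^\Sigma_Aa_0$.
\end{lemma}
\begin{proof}
Otherwise $a_n\ind_Ea_0$ for some small $E$ with $A\subseteq E\subseteq\Scl(A)$. Put $H=\cb(E/\cl{Aa_n})$. Then $a_n\ind^\Lambda_{AH}E$ and $a_n\ind^\Lambda_{EH}a_0$, so $a_n\ind^\Lambda_{AH}a_0$. But $H\subseteq\cl{Aa_n}\cap\Scl(A)$ by Lemma \ref{basic}(3), so $H\ind^\Lambda_Aa_0$ by Lemma \ref{ends}. Hence $a_n\ind^\Lambda_Aa_0$, a contradiction.
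\end{proof}

\begin{lemma}\label{onesided}
If $n\ge m+1$ and $X\subseteq\cl{Aa_0}\cap\Scl(Aa_n)$, then $X\ind^\Lambda_Aa_n$.
\end{lemma}
\begin{proof}
Take $(b_n,\ldots,b_0)$ as in Lemma \ref{reverse}. Then $(b_{n-1},\ldots,b_0)$ is a $\Lambda$-flag of length at least $m$ over $Ab_n$, and $X\subseteq\cl{Ab_nb_0}\cap\Scl(Ab_n)$. So $X\ind^\Lambda_{Ab_n}b_{n-1}$ by Lemma \ref{ends}. Also $X\ind^\Lambda_{Ab_{n-1}}b_n$ by (F1). Since $\cl{Ab_n}\cap\cl{Ab_{n-1}}=\cl A$, Lemma \ref{basic}(1) yields $X\ind^\Lambda_Ab_n$.
\end{proof}

The key step uses non-ampleness twice, once on each side of an intermediate term.

\begin{proposition}\label{key}
If $m+1\le j\le n-m$, then
$$\cl{Aa_0a_n}\cap\Scl(Aa_0)\cap\Scl(Aa_j)\subseteq\Scl(A).$$
\end{proposition}
\begin{proof}
Let $X$ belong to the left-hand side. The sequence $(a_j,\ldots,a_n)$ is a $\Lambda$-flag of length at least $m$ over $Aa_0$, so $X\ind^\Lambda_{Aa_0}a_j$ by Lemma \ref{ends}. Thus $H=\cb(X/\cl{Aa_0a_j})$ lies in $\cl{Aa_0}$. By Lemma \ref{basic}(3) it also lies in $\Scl(Aa_j)$. Lemma \ref{onesided}, applied to $(a_0,\ldots,a_j)$, gives $H\ind^\Lambda_Aa_j$. Together with $X\ind^\Lambda_{AH}a_j$ this yields $X\ind^\Lambda_Aa_j$, and hence $X\ind^\Sigma_Aa_j$. As $X\in\Scl(Aa_j)$, we get $X\in\Scl(A)$.
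\end{proof}

\begin{corollary}\label{far}
If $n\ge2m+1$, then $\Scl(Aa_0)\cap\Scl(Aa_n)=\Scl(A)$.
\end{corollary}
\begin{proof}
By Fact \ref{closure}(3) the intersection is $\Scl(C)$ for some $C\subseteq\bdd(Aa_0a_n)$. Since $a_0\ind^\Sigma_{Aa_{m+1}}a_n$, we have $C\subseteq\Scl(Aa_{m+1})$. Now apply Proposition \ref{key} with $j=m+1$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda\subseteq\Sigma$ and $\Phi$ be families of partial types in a simple theory, and let $k,m\ge0$. If $\Phi$ is not $k$-$\Sigma$-ample and $\Sigma$ is not $m$-$\Lambda$-ample, then $\Phi$ is not $N(k,m)$-$\Lambda$-ample, where
$$N(0,m)=m,\qquad N(1,m)=2m+1,\qquad N(k,m)=k(2m+1)-m\quad(k\ge2).$$
\end{theorem}
\begin{proof}
If $m=0$, then $\Scl=\Lcl$ and $N(k,0)=k$. The case $k=0$ is Fact \ref{PW}(1). So let $k,m\ge1$, put $n=N(k,m)$, and suppose that $(a_0,\ldots,a_n)$ witnesses $n$-$\Lambda$-ampleness of $\Phi$ over $A$. We shall find a proper $\Sigma$-flag of length $k$ which ends in $a_n$, over a set containing $A$. For $k=1$ the pair $(a_0,a_n)$ will do, by Corollary \ref{far} and Lemma \ref{persist}.

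For $k\ge2$ put
$$b_0=a_0\qquad\text{and}\qquad b_i=a_{i(2m+1)-m}\quad(1\le i\le k).$$
Thus $b_1=a_{m+1}$ and $b_k=a_n$. Choose $C\supseteq A$ with
$$\Scl(C)=\Scl(Ab_0)\cap\Scl(Ab_1).$$
We claim that $(b_0,\ldots,b_k)$ is a proper $\Sigma$-flag over $C$.

We have $b_{<i}\ind^\Sigma_{Ab_i}b_{>i}$, and since $C\subseteq\Scl(Ab_0)$ this gives (F1) over $C$. Condition (F2) for $i=0$ holds by the choice of $C$. For $1\le i<k$, the terms of the original flag from $b_i$ to $b_{i+1}$ form a $\Lambda$-flag of length $2m+1$ over $Ab_{i-1}$. By Corollary \ref{far},
$$\Scl(Ab_{i-1}b_i)\cap\Scl(Ab_{i-1}b_{i+1})=\Scl(Ab_{i-1}).$$
This is (F2$'$) over $A$, so (F2) holds for this $i$ over $A$. It is the same condition as (F2) over $C$, because $\Scl(Cb_0)=\Scl(Ab_0)$.

Finally, suppose $a_n\ind^\Sigma_Ca_0$, and put $X=\cb(a_n/\Scl(Aa_0))$. Then $X\subseteq\Scl(C)\subseteq\Scl(Aa_{m+1})$. On the other hand, $X\subseteq\bdd(Aa_0a_n)\cap\Scl(Aa_0)$ by Fact \ref{closure}(1). Proposition \ref{key} gives $X\subseteq\Scl(A)$, that is, $a_n\ind^\Sigma_Aa_0$. This contradicts Lemma \ref{persist}.
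\end{proof}

Following \cite[Definition 4.8]{pw}, call $\Phi$ {\em strongly $\Sigma$-based} if $\cb(a/B)\subseteq\Scl(Aa)$ for all tuples $a$ from $\Phi$ over $A$ and all $B\supseteq A$. Under this hypothesis the degree rises by at most one.

\begin{proposition}\label{strong}
If $\Phi$ is strongly $\Sigma$-based and $\Sigma$ is not $m$-ample, where $m\ge1$, then $\Phi$ is not $(m+1)$-ample.
\end{proposition}
\begin{proof}
Let $(a_0,\ldots,a_{m+1})$ be a flag over $A$ with last term from $\Phi$. Then $H=\cb(a_{m+1}/Aa_0)$ lies in $\bdd(Aa_0)\cap\Scl(Aa_{m+1})$. By Lemma \ref{onesided} with $\Lambda$ empty, $H\ind_Aa_{m+1}$. So $a_{m+1}\ind_Aa_0$.
\end{proof}

\section{Towers and infinite rank}

\begin{corollary}\label{tower}
Let $\Sigma_0\subseteq\cdots\subseteq\Sigma_r$ be families such that $\Sigma_{j+1}$ is $\Sigma_j$-based for all $j<r$. Then $\Sigma_r$ is not $(2^r-1)$-$\Sigma_0$-ample.
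\end{corollary}
\begin{proof}
Use induction on $r$ and the equality $N(1,2^j-1)=2^{j+1}-1$.
\end{proof}

Say that a family is {\em $\omega$-$\Lambda$-ample} if it is $n$-$\Lambda$-ample for all $n$. Theorem \ref{main} and Fact \ref{PW}(3) give the following dichotomy.

\begin{corollary}\label{omega}
Let $\Lambda\subseteq\Sigma\subseteq\Phi$. Then $\Phi$ is $\omega$-$\Lambda$-ample if and only if $\Sigma$ is $\omega$-$\Lambda$-ample or $\Phi$ is $\omega$-$\Sigma$-ample.\qed
\end{corollary}

For the next result let $\Sigma_j$ be the family of partial types of $\SU$-rank less than $\omega^j$, and $\mathcal R_j$ the family of types of rank $\omega^j$. As noted in \cite[Section 5]{pw}, a type in $\mathcal R_j$ is $\Sigma_j$-based precisely when it is locally modular.

\begin{corollary}\label{rank}
Let $1\le r<\omega$.
\begin{enumerate}
\item If all types of rank $\omega^j$ with $j<r$ are locally modular, then $\Sigma_r$ is not $(2^r-1)$-ample.
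\item $\Sigma_r$ is $\omega$-ample if and only if $\mathcal R_j$ is $\omega$-$\Sigma_j$-ample for some $j<r$.
\end{enumerate}
\end{corollary}
\begin{proof}
An unbounded type of rank less than $\omega^{j+1}$ is non-orthogonal to a type of rank $\omega^i$ for some $i\le j$ \cite[Section 5.1]{wa00}. So $\Sigma_{j+1}$ is $(\Sigma_j\cup\mathcal R_j)$-analysable. By Fact \ref{PW}, it is $k$-$\Sigma_j$-ample if and only if $\mathcal R_j$ is. As $\Sigma_0$-closure is bounded closure, the assertions follow from Corollaries \ref{tower} and \ref{omega}.
\end{proof}

For $r=1$ this is contained in the finite rank results of \cite{pi00,pw}. A bound on the rank cannot be avoided in (1): the free pseudospaces have only trivial regular types, and their degrees of ampleness are unbounded \cite{tent}.

\section{A doubling construction}

All theories in this section are stable, so imaginaries suffice and we write $\acl$ for $\acl^{eq}$. We take $T=T^{eq}$ and name the elements of $\acl(\emptyset)$, which does not affect ampleness.

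A {\em conservative extension} of $T$ is a stable theory $T'$ with additional sorts which induces no new $\emptyset$-definable relations on the sorts of $T$. Let $\TT$ denote the part of its monster model formed by these sorts. By stability $\TT$ is stably embedded, and independence within $\TT$ is the same in both theories. If $t$ is a tuple from $\TT$ and $X$ is arbitrary, then $\cb(t/\acl(X))$ is definable over a Morley sequence in $\TT$, and so may be taken in $\TT$. Hence
\begin{equation}\label{embedded}t\ind_{\acl(X)\cap\TT}X.\end{equation}
The following is standard; compare \cite[Section 8]{bmpz17}.

\begin{lemma}\label{conservative}
A flag of $T$ remains a flag in a conservative extension $T'$. If $T$ is not $m$-ample, then the family of its sorts is not $m$-ample in $T'$.
\end{lemma}
\begin{proof}
Let $X,Y\subseteq\TT$ and $B=\acl(X)\cap\acl(Y)\cap\TT$. If $e\in\acl(X)\cap\acl(Y)$ in $T'$, then $XY\ind_Be$ by (\ref{embedded}), so $e\in\acl(B)$. This proves the first assertion.

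Let $(a_0,\ldots,a_m)$ be a flag of $T'$ over $A$ with $a_m$ in $\TT$. Put $A'=\acl(A)\cap\TT$ and $a_i'=\acl(Aa_i)\cap\TT$. Then $(a'_0,\ldots,a'_m)$ satisfies (F1) over $A'$ by (\ref{embedded}), and it clearly satisfies (F2$'$) in $T$. Thus $a_m\ind_{A'}a_0'$. Since $a_m\ind_{a_0'}Aa_0$, we get $a_m\ind_Aa_0$.
\end{proof}

A formula $\varphi(x,y)$ is an {\em equation} if the finite intersections of its instances satisfy the descending chain condition \cite{ps}. This is symmetric in $x$ and $y$. It holds if and only if there is no indiscernible sequence $(c_id_i:i<\omega)$ with $\varphi(c_i,d_j)$ for $i<j$ and $\neg\varphi(c_i,d_i)$; see \cite[Section 2]{mpz}.

\begin{definition}
A flag $(x_0,\ldots,x_n)$ over $\emptyset$ is {\em equational} if there are $c\in\acl(x_0)$, $d\in\acl(x_n)$ and an equation $\varphi$ such that $\varphi(c,d)$ holds, but $\varphi$ fails for independent realizations of $\stp(c)$ and $\stp(d)$.
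\end{definition}
In particular, an equational flag is proper.

\begin{theorem}\label{double}
Suppose $T$ has an equational flag of length $n\ge0$. Then $T$ has a conservative extension $T^+$ with an equational flag of length $2n+2$, such that
\begin{enumerate}
\item[$(*)$] for every finite real tuple $a$ and every model $M$ of $T^+$ there are tuples $t$ in $\TT$ and $e$ in $\dcl(at)\cap\dcl(Mt)$ with $a\ind_eM$.
\end{enumerate}
\end{theorem}

We shall add a generic ultrametric space whose distances are closed sets of $T$. For a finite distributive lattice of distances, such spaces have been studied by Braunfeld \cite{braun}; here the lattice is infinite and lives in $T$.

Fix the flag $x=(x_0,\ldots,x_n)$, with each $x_i$ algebraically closed, and fix $c$, $d$ and $\varphi$. Put $x_{-1}=\acl(\emptyset)$. In the sort of $c$ and in the sort of $d$, call a set {\em closed} if it is a finite union of finite intersections of instances of $\varphi$. Since $\varphi$ is an equation, this defines two Noetherian topologies. For a stationary type $p$ over $B$, let $[p]$ be the least closed set belonging to its global non-forking extension. It is $B$-definable, and so contains all realizations of $p$. Any closed set which contains a realization of $p$ independent over $B$ of its code contains $[p]$.

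Let $(y,c')$ be a conjugate of $(x,c)$ independent of $x$. Put $C=[\stp(c)]$, $D=[\stp(d)]=D_{-1}$, and
$$D_i=[\tp(d/x_i)],\qquad C_i=[\tp(c'/y_i)]\qquad(0\le i\le n).$$
Since $d\ind_{x_i}x_{i-1}$ and $c'\ind_{y_i}y_{i+1}$, we have
$$D\supsetneq D_0\supseteq\cdots\supseteq D_n\qquad\text{and}\qquad C_0\subseteq\cdots\subseteq C_n\subsetneq C,$$
where the two strict inclusions are witnessed by $\varphi$. Give the $\emptyset$-definable set $Z=D\times C$ the product topology, which is again Noetherian. Every closed set is then definable, and every intersection of closed sets is a finite subintersection. Put
$$P_i=D_i\times C\qquad\text{and}\qquad Q_i=D\times C_i.$$
Note that $P_{-1}=Z$ and $P_0\cup Q_n\neq Z$.

For closed sets $S\subseteq S'$, say that $S$ is {\em dense in $S'$ over $B$} if $S'$ is the least $B$-definable closed set containing $S$.

\begin{lemma}\label{dense}
For $0\le i\le n$, the set $P_i$ is dense in $P_{i-1}$ over $x_{i-1}$. The set $P_n\cap Q_0$ is dense in $P_n$ over $x_n$.
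\end{lemma}
\begin{proof}
Let $K\supseteq P_i$ be closed and $x_{i-1}$-definable. Then $\{z:\{z\}\times C\subseteq K\}$ is closed, is $x_{i-1}$-definable, and contains $d$. So it contains $D_{i-1}$. Now let $K\supseteq D_n\times C_0$ be closed and $x_n$-definable. Then $\{z:D_n\times\{z\}\subseteq K\}$ is closed, is $x_n$-definable, and contains $c'$. As $c'\ind x_n$, it contains $C$.
\end{proof}

Take a model $M_0$ of $T$, and add a sort $V$ consisting of all functions from $Z(M_0)$ to $\omega$. Let $\Theta$ be the set of formulas $\theta(z,u)$ of $T$ all of whose instances define closed subsets of $Z$. For each $\theta\in\Theta$ add a relation $E_\theta(u,v,w)$, saying that $v$ and $w$ agree outside $\theta(M_0,u)$. Let $T^+$ be the theory of this structure. We write $E_S(v,w)$ for $E_\theta(u,v,w)$ when $S$ is defined by $\theta(z,u)$. The following properties are first-order schemes, and so hold in the monster model.
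\begin{enumerate}
\item[(E1)] $E_S$ is an equivalence relation depending only on $S$. Moreover $E_\emptyset$ is equality, $E_Z$ has one class, and $E_{S\cap S'}=E_S\cap E_{S'}$.
\item[(E2)] Suppose $E_{S_i\cup S_j}(v_i,v_j)$ for $i,j\le r$, and let $\Theta_0\subset\Theta$ be finite. Then there is $v$ such that, for all $i\le r$, we have $E_{S_i}(v,v_i)$, and every instance $S$ of a formula in $\Theta_0$ with $E_S(v,v_i)$ contains $\bigcap_jS_j$.
\end{enumerate}
For (E2), let $v$ agree with $v_i$ outside $S_i$, and differ from all the $v_i$ at each point of $\bigcap_jS_j$.

By (E1) and Noetherianity there is a least closed set $\delta(v,w)$ among those $S$ with $E_S(v,w)$. Its code lies in $\dcl(v,w)$. The map $\delta$ is symmetric, is empty exactly on the diagonal, and satisfies the triangle inequality $\delta(u,w)\subseteq\delta(u,v)\cup\delta(v,w)$.

\begin{lemma}\label{extension}
Let $W\subset V$ be small, and let $(S_w:w\in W)$ be closed sets with $\delta(w,w')\subseteq S_w\cup S_{w'}$ and $S_w\subseteq S_{w'}\cup\delta(w,w')$ for all $w,w'\in W$. Then there is $v$ with $\delta(v,w)=S_w$ for all $w\in W$.
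\end{lemma}
\begin{proof}
Put $S=\bigcap_wS_w$. By (E2) and compactness there is $v$ with $S\subseteq\delta(v,w)\subseteq S_w$ for all $w$. Then
$$S_w\subseteq S_{w'}\cup\delta(v,w')\cup\delta(v,w)=S_{w'}\cup\delta(v,w).$$
Intersecting over $w'$ gives $S_w\subseteq S\cup\delta(v,w)=\delta(v,w)$.
\end{proof}

Call a small subset of $\TT\cup V$ {\em full} if it contains codes for the distances between its elements of sort $V$.

\begin{lemma}\label{qe}
A sort-preserving bijection between full sets which is $T$-elementary on $\TT$ and commutes with $\delta$ is elementary. The theory $T^+$ is a conservative extension of $T$.
\end{lemma}
\begin{proof}
Such maps preserve atomic formulas, and we check that they form a back-and-forth system. They extend to any element of $\TT$ by saturation. To extend one to $v\in V$, first extend it to the codes of the distances from $v$ to the domain, and then apply Lemma \ref{extension}. It follows that $T^+$ induces no new structure on $\TT$, and that all elements of $V$ have the same type over $\TT$.

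For stability, let $M$ be a model. The type over $M$ of an element of $\TT$ is determined by its $T$-type over $M\cap\TT$. For $v\in V$, choose finitely many $w_j\in M$ with $\bigcap_j\delta(v,w_j)=\bigcap_{w\in M\cap V}\delta(v,w)$. The triangle inequality gives
$$\delta(v,w)=\bigcap_j\big(\delta(v,w_j)\cup\delta(w_j,w)\big)\qquad(w\in M\cap V).$$
So $\tp(v/M)$ is determined by the $w_j$ and the $T$-type over $M\cap\TT$ of the codes of the $\delta(v,w_j)$. Thus there are at most $|M|^{|T|}$ types over $M$.
\end{proof}

Let $v/S$ be the imaginary which codes both $S$ and the $E_S$-class of $v$.

\begin{lemma}\label{invariant}
Let $v_1,\ldots,v_r\in V$, and let $S_1,\ldots,S_r$ be closed sets with $S_i\subseteq S_j\cup\delta(v_i,v_j)$ for all $i,j$. The conditions
$$\delta(\xi_i,\xi_j)=\delta(v_i,v_j),\qquad\delta(\xi_i,w)=S_i\cup\delta(v_i,w)\quad(w\in V)$$
determine a global type in $\xi_1,\ldots,\xi_r$. It is invariant over the $v_i/S_i$ and the codes of the $\delta(v_i,v_j)$.
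\end{lemma}
\begin{proof}
The prescribed distances satisfy the triangle inequality; the hypothesis is what is needed for $\delta(\xi_i,w)\subseteq\delta(\xi_i,\xi_j)\cup\delta(\xi_j,w)$. So the conditions are consistent by Lemma \ref{extension}, and complete by Lemma \ref{qe}. The set $S_i\cup\delta(v_i,w)$ depends only on $v_i/S_i$ and $w$.
\end{proof}

For $r=1$ call this type $q_{v/S}$. Let $B\subset\TT$. Any two elements of the $E_S$-class of $v$ have the same type over $B,v/S$, so this type has the invariant extension $q_{v/S}$. It is therefore stationary, and $q_{v/S}$ is its non-forking extension. Taking $S=Z$ shows that $v\ind B$. Moreover,
\begin{equation}\label{generic}\delta(v,v')=S\quad\text{implies}\quad v'\ind_{B,\,v/S}v.\end{equation}

\begin{lemma}\label{meet}
Let $B\subseteq B'$ be algebraically closed in $T$, and let $g\in V$. If $S$ is $B'$-definable and dense in $S'$ over $B$, then
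$$\acl(Bg)\cap\acl(B',g/S)=\acl(B,g/S').$$
\end{lemma}
\begin{proof}
The inclusion from right to left is clear. Let $e$ lie in the left-hand side. Note that $\tp(B'/B)$ is stationary and $B'\ind_Bge$. We construct a Morley sequence $(B_j:j<\omega)$ in $\tp(B'/B)$, and elements $g_0=g,g_1,\ldots$ with $g_je\equiv_Bge$. Write $S_j$ for the conjugate of $S$ corresponding to $B_j$.

Given $g_j$, choose $B_j$ independent of $eg_{\le j}B_{<j}$ over $B$. By stationarity $B_jg_je\equiv_BB'ge$, so $e\in\acl(B_j,g_j/S_j)$. Let $g_{j+1}$ realize $q_{g_j/S_j}$ over everything chosen so far. It has the same strong type as $g_j$ over $B_j,g_j/S_j$, whence $g_{j+1}e\equiv_Bg_je$. By the definition of $q_{g_j/S_j}$,
$$\delta(g_{j+1},g)=S_0\cup\cdots\cup S_j\subseteq S'.$$

We claim that any closed set $K$ containing all the $S_j$ contains $S'$. Indeed, the formula in the variables of $B'$ which expresses $S\subseteq K$ holds along the Morley sequence. It thus belongs to the global non-forking extension of $\tp(B'/B)$. The same is then true for every $B$-conjugate of $K$, and for the intersection $K_0$ of these conjugates, which is a finite intersection. The set $K_0$ is $B$-definable and contains a $B$-conjugate of $S$. So it contains $S$, and hence $S'$. This proves the claim.

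By compactness, for each $\theta\in\Theta$ and all large $j$, every instance of $\theta$ containing $\delta(g_j,g)$ contains $S'$. By compactness again there is $g'$ with $g'e\equiv_Bge$ and $\delta(g,g')=S'$. Now $e\in\acl(Bg)\cap\acl(Bg')$, and (\ref{generic}) gives $e\in\acl(B,g/S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
We first check $(*)$. Let $v_1,\ldots,v_r$ be the coordinates of $a$ in $V$, and put $S_i=\bigcap_{w\in M\cap V}\delta(v_i,w)$. Let $t$ consist of the other coordinates of $a$, together with codes for all $\delta(v_i,v_j)$ and all $\delta(v_i,w)$ with $w\in M\cap V$. Put $e=(t,v_1/S_1,\ldots,v_r/S_r)$, so $e\in\dcl(at)$. The $E_{S_i}$-class of $v_i$ is the intersection of the $E_{\delta(v_i,w)}$-classes of finitely many $w\in M$, so $e\in\dcl(Mt)$. The $S_i$ satisfy the hypothesis of Lemma \ref{invariant}, and $(v_1,\ldots,v_r)$ realizes the resulting $e$-invariant type over $Mt$. Hence $a\ind_eM$.

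Now fix $g\in V$, and for $0\le i\le n$ put
$$a_i=(x_i,g/P_i),\qquad a_{n+1}=g,\qquad a_{n+2+i}=(y_i,g/Q_i).$$
We show that $(a_0,\ldots,a_{2n+2})$ is a flag. The tuples $x$, $y$ and $g$ are independent, and $x$ and $y$ are flags in $T^+$ by Lemma \ref{conservative}.

For $i\le n$ we have $x_{<i}\ind_{x_i}x_{>i}yg$ and $a_i\in\dcl(x_ig)$. As the $P_h$ decrease, $a_{<i}\in\dcl(x_{<i}a_i)$, and so $a_{<i}\ind_{a_i}a_{>i}$. The case $i\ge n+2$ is symmetric, as the $Q_h$ increase. The case $i=n+1$ follows from $x\ind_gy$. This proves (F1).

For (F2$'$) let $I_i=\acl(a_{i-1}a_i)\cap\acl(a_{i-1}a_{i+1})$. There are three cases.

If $0\le i\le n$, then $I_i\subseteq\acl(x_{i-1}g)$. For $i=n$ this is clear, and for $i<n$ it follows from (F2$'$) for $x$ and Lemma \ref{basic}(2). Also $I_i\subseteq\acl(x_{i-1}x_i,g/P_i)$. Lemmas \ref{dense} and \ref{meet} give $I_i\subseteq\acl(x_{i-1},g/P_{i-1})=\acl(a_{i-1})$.

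If $i=n+1$, then $I_i\subseteq\acl(x_ng)\cap\acl(x_ny_0,g/(P_n\cap Q_0))$. By the same two lemmas this is $\acl(x_n,g/P_n)=\acl(a_n)$.

If $i=n+2+h$ with $0\le h<n$, then $I_i=\acl(a_{i-1}y_h)\cap\acl(a_{i-1}y_{h+1})$. Since $y_hy_{h+1}\ind_{y_{h-1}}a_{i-1}$, with $y_{-1}=\acl(\emptyset)$, Lemma \ref{basic}(2) gives $I_i=\acl(a_{i-1})$.

It remains to see that the flag is equational. On the sorts of $g/P_0$ and $g/Q_n$, let $\psi(v/S,w/S')$ be the relation $E_{S\cup S'}(v,w)$. It is well defined and holds of $(g/P_0,g/Q_n)$. Let $g'$ realize $q_{g/Z}$ over $xyg$. Then $g'/Q_n$ has the same strong type as $g/Q_n$ and is independent of $g/P_0$. But $\psi(g/P_0,g'/Q_n)$ fails, because $\delta(g,g')=Z\neq P_0\cup Q_n$.

Finally, let $(v_i/S_i,w_i/S_i':i<\omega)$ be indiscernible, with $\psi(v_i/S_i,w_j/S'_j)$ for $i<j$. By stability it is an indiscernible set, so this holds for all $i\neq j$. For odd $i$ and even $j>0$,
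$$\delta(v_0,w_0)\subseteq\delta(v_0,w_j)\cup\delta(w_j,v_i)\cup\delta(v_i,w_0)\subseteq S_0\cup S_0'\cup S_i\cup S_j'.$$
The intersection of the $S_i$ for odd $i$ is a finite subintersection, which is contained in some further $S_i$, and hence in $S_0$ by indiscernibility. Likewise the intersection of the $S'_j$ is contained in $S_0'$. Thus $\delta(v_0,w_0)\subseteq S_0\cup S_0'$, and $\psi$ is an equation.
\end{proof}

\begin{corollary}\label{based}
Let $T'$ be $T^+$ or a conservative extension of it, and let $\Sigma$ be the family of sorts of $T$. Then the family of sorts of $T^+$ is $\Sigma$-based in $T'$.
\end{corollary}
\begin{proof}
By Fact \ref{PW}(1) and finite character, it suffices to consider a finite real tuple $a$ of $T^+$. Given $B$, choose a model $M'\supseteq B$ of $T'$ with $a\ind_BM'$, and let $M$ be its $T^+$-part. Take $t$ and $e$ as in $(*)$. We have $ae\ind_MM'$ by (\ref{embedded}), so $a\ind_eM'$. As $t\in\Scl(\emptyset)$, the tuple $e$ lies in $\Scl(a)\cap\Scl(M')$. By Fact \ref{closure}(2),
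$$\cb(a/\Scl(B))\subseteq\bdd(\cb(a/\Scl(M')))\subseteq\Scl(e)\subseteq\Scl(a).\qedhere$$
\end{proof}

\section{Optimality and strong $\Sigma$-basedness}

\begin{theorem}\label{sharp}
For all $m,r\ge1$ there are a stable theory and a non $m$-ample family $\Sigma$ in it such that the theory is not $(2^r-1)$-$\Sigma$-ample, but is $(2^r(m+1)-2)$-ample.
\end{theorem}
\begin{proof}
We need a non $m$-ample stable theory $T_0$ with an equational flag of length $m-1$. For $m=1$ take an infinite set, with $c=d$ and $\varphi$ equality. For $m\ge2$ take the free pseudospace of dimension $m-1$. It is stable and $(m-1)$-ample but not $m$-ample \cite{bmpz14,tent}. Every formula in it is a Boolean combination of equations \cite{bmpz17}, and this property passes to imaginary sorts \cite{junker}. Let $c$ and $d$ be dependent elements at the two ends of a proper flag. Some equation $\varphi$ then distinguishes $(c,d)$ from an independent pair of realizations of their strong types. If it held of the independent pair, $\varphi(c,\cdot)$ would contain $[\stp(d)]$, and hence $d$. So $\varphi$ holds of $(c,d)$ and fails for the independent pair, and the flag is equational.

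Put $T_{j+1}=T_j^+$. By Theorem \ref{double}, $T_j$ has an equational flag of length $2^j(m+1)-2$. Work in $T_r$, and let $\Sigma_j$ be the family of sorts of $T_j$. Then $\Sigma=\Sigma_0$ is not $m$-ample by Lemma \ref{conservative}. Each $\Sigma_{j+1}$ is $\Sigma_j$-based by Corollary \ref{based}, so $T_r$ is not $(2^r-1)$-$\Sigma$-ample by Corollary \ref{tower}.
\end{proof}

\begin{corollary}\label{optimal}
Let $m\ge1$, and let $N^*(k,m)$ be the least number which can replace $N(k,m)$ in Theorem \ref{main}.
\begin{enumerate}
\item $N^*(1,m)=2m+1$.
\item If $k+1$ is a power of two, then $N^*(k,m)\ge(k+1)(m+1)-1$.
\item $N(k,m)<4N^*(k,m)$ for all $k\ge1$.
\item The bound in Corollary \ref{tower} is optimal for all $r\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{sub}, $n$-ampleness implies $n'$-ampleness for $n'\le n$, also modulo a family. So Theorem \ref{sharp} gives $N^*(k,m)\ge2^r(m+1)-1$ whenever $2\le2^r\le k+1$. This proves (1) and (2), the case $k=0$ being witnessed by $T_0$ itself. Taking $r$ maximal gives $N^*(k,m)\ge k(m+1)/2$, and hence (3). For (4), take $m=1$. The sorts of $T_0,\ldots,T_{r-1}$ form a tower of height $r$ over the empty family, and $T_{r-1}$ is $(2^r-2)$-ample.
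\end{proof}

Palac\'\i n and Wagner conjectured \cite[after Remark 4.9]{pw} that
$$\cb(a/B)\subseteq\Scl(\cb(a/\Scl(B))),$$
and observed that $\Sigma$-basedness would then be the same as strong $\Sigma$-basedness.

\begin{corollary}
There is a stable theory which is $\Sigma$-based but not strongly $\Sigma$-based, for a one-based family $\Sigma$. In particular the conjecture is false.
\end{corollary}
\begin{proof}
Take $m=r=1$ in Theorem \ref{sharp}. The theory is $2$-ample, so it is not strongly $\Sigma$-based by Proposition \ref{strong}.
\end{proof}

\begin{remark}
The conjectured inclusion also fails in a differentially closed field of characteristic zero, with $\Sigma$ the types of finite rank. Let $b_1,b_2$ be differentially independent, and let $a$ be a generic solution of $a'=b_1a+b_2$. Then $\cb(a/\Scl(b_1b_2))$ is interalgebraic with $a$. But $\cb(a/b_1b_2)$ is interalgebraic with $b_1b_2$, which has infinite rank over $a$.
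\end{remark}

The two notions are nevertheless only one step apart. In \cite[Definition 4.10]{pw}, a family is {\em weakly $n$-$\Sigma$-ample} if it has a proper flag $(a_0,\ldots,a_n)$ over some $A$ satisfying the stronger condition
\begin{equation}\label{weak}\bdd(Aa_{\le i})\cap\Scl(Aa_{<i}a_{i+1})=\bdd(Aa_{<i})\qquad(i<n).\end{equation}
It is shown there that $n$-$\Sigma$-ample implies weakly $n$-$\Sigma$-ample. For $n=1$ and $n=2$, the negations of weak ampleness are strong $\Sigma$-basedness and strong $\Sigma$-CM-triviality \cite[Lemmas 4.11 and 4.12]{pw}.

\begin{proposition}\label{interleave}
For $n\ge1$, a weakly $(n+1)$-$\Sigma$-ample family $\Phi$ is $n$-$\Sigma$-ample. In particular, a $\Sigma$-based family is strongly $\Sigma$-CM-trivial.
\end{proposition}
\begin{proof}
Let $(a_0,\ldots,a_{n+1})$ be a witness over $A$. We may replace $a_n$ by $\cb(a_{n+1}/Aa_n)$, so that $\tp(a_n/A)$ is $\Phi$-internal. By Fact \ref{PW}(1) it is enough to show that $(a_0,\ldots,a_n)$ is a proper $\Sigma$-flag over $A$. Condition (F1) follows from Fact \ref{closure}(2).

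For $i<n$, condition (\ref{weak}) for $i+1$ gives $\bdd(Aa_{\le i+1})\cap\Scl(Aa_{\le i})=\bdd(Aa_{\le i})$. By Fact \ref{closure}(3), the intersection $\Scl(Aa_{\le i})\cap\Scl(Aa_{<i}a_{i+1})$ is thus the $\Sigma$-closure of a subset of $\bdd(Aa_{\le i})$. Now (\ref{weak}) for $i$ yields (F2).

Finally, (\ref{weak}) and Fact \ref{closure}(1) give $a_i\ind_{Aa_{<i}}\Scl(A)$ for $i\le n$, whence $a_n\ind_A\Scl(A)$. Since $a_{n+1}\ind_{Aa_n}a_0$ and $a_{n+1}\nind_Aa_0$, we have $a_n\nind_Aa_0$. So $a_n\nind^\Sigma_Aa_0$.
\end{proof}

Consequently, under the hypotheses of Theorem \ref{main}, and for $N(k,m)\ge1$, the family $\Phi$ is not weakly $(N(k,m)+1)$-$\Lambda$-ample.

\section{Final remarks}

The value $(k+1)(m+1)-1$ is an upper bound for $N^*(k,m)$ when $k\le2$, and a lower bound when $k+1$ is a power of two. We have not been able to close the gap for $k\ge2$.

\begin{question}
Is $N^*(k,m)=(k+1)(m+1)-1$ for all $k$ and $m$?
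\end{question}

For the upper bound, one would like to take every $(m+1)$-st term of a long flag. Consecutive terms may then have a non-trivial intersection modulo $\Sigma$, and these intersections have to be added to the base. Proposition \ref{key} shows that the flag stays proper when this is done at the first step, but we cannot show it for the later ones. For the lower bound, one would need an analogue of Theorem \ref{double} which multiplies $n+2$ by an arbitrary integer.

Although Corollary \ref{tower} is optimal, the layers in our examples are not the layers given by $\SU$-rank. We therefore do not know whether the exponential bound in Corollary \ref{rank}(1) can be improved.

\end{document}
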